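\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sums of Squares and Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman and Shu determined how far a nonnegative quadratic form can be from a sum of squares on the subspace arrangement of a graph, for all graphs built from chordal and series-parallel graphs by clique sums and cones. We give a short elementary proof of their theorem. The main step fills in the missing entries of a partial matrix with signed cosines of shortest path distances. This formula replaces both the analysis of extreme points on a cycle and the theory of cycle completable graphs. The proof also applies to Hermitian matrices.
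\end{abstract}

\maketitle

\section{Introduction}
Nonnegative polynomials need not be sums of squares, as Hilbert discovered \cite{Hilbert}, and the size of the gap is rarely known exactly. One exact answer is due to Blekherman and Shu \cite{BS}. For quadratic forms on certain unions of coordinate subspaces, they expressed the gap through the shortest induced cycle with at least four vertices in an associated graph. This paper gives a simpler proof of their formula.

\subsection{Sums of Squares and Matrix Completion}
The cliques of a graph $G$ span an arrangement of coordinate subspaces. A quadratic form on this arrangement is a symmetric matrix known only on the diagonal and on the edges of $G$. The form is nonnegative when the block on each clique is positive semidefinite (PSD), and it is a sum of squares when the matrix has a PSD completion. Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} proved that the two conditions agree exactly for chordal graphs. On other graphs, the gap controls the error made when a sparse semidefinite program is relaxed to its clique constraints \cite{BS}.

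Beyond the chordal case, completability is described by the \emph{cycle conditions}, a family of linear inequalities in the arccosines of the normalized entries. Barrett, Johnson and Tarazaga \cite{BJT} showed that they characterize completability on a cycle, and Laurent \cite{Laurent} did so for series-parallel graphs. Barrett, Johnson and Loewy \cite{BJL} classified the \emph{cycle completable} graphs, on which it suffices to test cliques and induced cycles.

The proof in \cite{BS} builds on this theory. For a single cycle, it puts the extreme nonnegative forms in a normal form and derives a criterion for completions of rank two. It then meets the criterion using a two-variable Hessian computation and the intermediate value theorem. Sharpness is deduced from \cite{BJT}, and the passage from cycles to series-parallel graphs is deduced from \cite{BJL}. Shu's extension to thickened graphs \cite{Shu} takes the series-parallel case as an input. We know of no other proof.

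\subsection{Results in Detail}
\subsubsection{Definitions}
Graphs are finite and simple. The \textbf{chordal girth} $g(G)$ is the least $g\ge 4$ such that $G$ has an induced cycle on $g$ vertices. If there is none, then $G$ is \textbf{chordal} and $g(G)=\infty$. A graph is \textbf{series-parallel} if it has no $K_4$ minor. A \textbf{clique sum} $G\oplus H$ is a union of graphs $G$ and $H$ whose common vertices form a clique in both; no edges are deleted. The \textbf{cone} $\hat G$ is $G$ together with one more vertex, adjacent to all the others. We write $\mathcal G$ for the closure of the chordal and series-parallel graphs under clique sums and cones.

The gap is measured by the conical distance $\eps(G)$, defined in Section \ref{sec:setup}. It is the least multiple of $\sum_i x_i^2$ whose addition turns every nonnegative form of trace one into a sum of squares. Put
\[
\eps_g=\frac1g\left(\frac{1}{\cos(\pi/g)}-1\right)\quad\text{for } g\ge4,\qquad \eps_\infty=0 .
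\]
Both factors are positive and decreasing, so $\eps_g$ decreases with $g$.

\subsubsection{Main Results}
We prove the main theorem of \cite{BS} in full.

\begin{theorem*}[Theorem \ref{thm:main}]
If $G\in\mathcal G$ has chordal girth $g$, then $\eps(G)=\eps_g$.
\end{theorem*}

The essential case is a triangle-free series-parallel graph. Add $\eps_g I$ to the given partial matrix, rescale to unit diagonal, and write the entry on each edge as $\pm\cos\ell$ with $0\le\ell\le\pi/2$. Regard $\ell$ as the length of the edge. Jensen's inequality in one variable shows that every cycle has length at least $\pi$. Now fill in all the missing entries at once by
\[
M_{ij}=\pm\cos\big(\min\{\dist(i,j),\,\pi/2\}\big),
\]
using the product of the signs along a shortest path. Every $3\times3$ principal submatrix of $M$ is PSD: three nearby vertices are joined by a tree, so their signs are consistent, and for three distant vertices the signs do not matter. This suffices, because a series-parallel graph lies in a chordal graph with cliques of size at most three.

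No completion theorem is assumed, and single cycles need no separate treatment. Besides basic linear algebra and calculus, we use only two textbook facts about graphs, stated in Section \ref{sec:facts}.

Several ideas come from earlier work. The two lemmas of Section \ref{sec:constructions}, the Schur complement proof of the first, the use of Jensen's inequality around a cycle, and the extremal matrix are from \cite{BS}. Passing to angles goes back to \cite{BJT}. Making all $3\times 3$ blocks PSD and then using a chordal supergraph is the usual route to the cycle conditions on series-parallel graphs \cite{BJL, Laurent}. The first half of that route can be supplied by the projection theorem for metric polytopes (see \cite[Chapter 27]{DL} and \cite[Section 2.1]{LMT}), which also implies the existence statement in Lemma \ref{lem:paths}. Shortest paths are a classical way to extend a metric. Our contribution is the observation that here the signed, truncated formula above can be checked directly, so that neither the cycle conditions nor the extreme point analysis is needed.

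\section{Definitions and Problem Setup}\label{sec:setup}
\subsection{Partial Matrices and Conical Distance}
Let $\Sym(G)$ be the space of real symmetric partial matrices $A$, indexed by $V(G)$, in which $A_{ij}$ is specified exactly when $i=j$ or $ij\in E(G)$. Let $\Pos(G)$ consist of those $A$ whose block on every clique is PSD, and let $\Sigma(G)\subseteq\Pos(G)$ consist of those with a PSD completion. Both are closed convex cones. For $A\in\Pos(G)$ and an edge $ij$,
\begin{equation}\label{eq:edge}
|A_{ij}|\le\sqrt{A_{ii}A_{jj}}\le\tfrac12(A_{ii}+A_{jj}).
\end{equation}

The \textbf{conical distance} $\eps(G)$ is the least $\eps\ge0$ such that $A+\eps\tr(A)I\in\Sigma(G)$ for all $A\in\Pos(G)$. Adding a nonnegative multiple of $I$ preserves $\Sigma(G)$. Hence, for $\eps\ge0$,
\[
\eps(G)\le\eps\quad\Longleftrightarrow\quad A+\eps I\in\Sigma(G)\ \text{ for all } A\in\Pos(G)\text{ with }\tr(A)\le1 .
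\]

\subsection{Two Facts About Graphs}\label{sec:facts}
The following are standard; see \cite[Propositions 5.5.1 and 7.3.1]{Diestel}.
\begin{itemize}
\item[(F1)] Every chordal graph is obtained from complete graphs by repeated clique sums.
\item[(F2)] Every series-parallel graph is a spanning subgraph of a chordal graph whose cliques have at most three vertices.
\end{itemize}

\section{Constructions on Graphs}\label{sec:constructions}
Neither construction increases the conical distance. We treat cones first, since clique sums reduce to them.

\subsection{Cones}
\begin{lemma}\label{lem:cone}
$\eps(\hat G)\le\eps(G)$.
\end{lemma}
\begin{proof}
Let $A\in\Pos(\hat G)$ have trace at most $1$. The column $c$ of $A$ at the new vertex $v$ is fully specified. Put $R=cc^{\intercal}/A_{vv}$ if $A_{vv}>0$. Otherwise $c=0$ by \eqref{eq:edge}, and we put $R=0$. Subtracting $R$ from the specified entries of $A$ clears the row and column of $v$ and leaves some $A'\in\Sym(G)$ of trace at most $1$. The block of $A'$ on a clique $K$ is a Schur complement (or, if $R=0$, a principal submatrix) of the PSD block of $A$ on $K\cup\{v\}$. Thus $A'\in\Pos(G)$, and $A'+\eps(G)I$ has a PSD completion $N$. Then $R+\operatorname{diag}(N,\eps(G))$ is a PSD completion of $A+\eps(G)I$.
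\end{proof}

\subsection{Clique Sums}
\begin{lemma}\label{lem:sum}
$\eps(G\oplus H)\le\max\{\eps(G),\eps(H)\}$.
\end{lemma}
\begin{proof}
We may assume that neither graph contains the other. Let $J$ be the union of the complete graphs on $V(G)$ and $V(H)$. It arises by repeated coning from a disjoint union of two complete graphs. That disjoint union has conical distance $0$, since we can complete with zeros. So $\Pos(J)=\Sigma(J)$ by Lemma \ref{lem:cone}.

Let $\eps=\max\{\eps(G),\eps(H)\}$, and let $A\in\Pos(G\oplus H)$ have trace at most $1$. Its restrictions to $G$ and $H$ also have trace at most $1$, so both restrictions of $A+\eps I$ have PSD completions. These agree on the common clique, where every entry was specified. Together they extend $A+\eps I$ to an element of $\Pos(J)=\Sigma(J)$.
\end{proof}

With (F1), this recovers the completion theorem of \cite{GJSW}.

\begin{corollary}\label{cor:chordal}
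If $G$ is chordal, then $\eps(G)=0$, that is, $\Pos(G)=\Sigma(G)$.
\end{corollary}

\section{Shortest Paths and the Exact Conical Distance}
\subsection{Series-Parallel Graphs}

\begin{theorem}\label{thm:sp}
Let $4\le g<\infty$. If $G$ is series-parallel and $g(G)\ge g$, then $\eps(G)\le\eps_g$.
\end{theorem}

The proof rests on two lemmas, both valid for every graph. Suppose that $B\in\Sym(G)$ has unit diagonal and entries in $[-1,1]$. For each edge $ij$, write
\[
B_{ij}=\sigma_{ij}\cos\ell_{ij},\qquad \sigma_{ij}\in\{1,-1\},\quad 0\le\ell_{ij}\le\pi/2 .
\]
The \textbf{length} of a walk is the sum of the $\ell_{ij}$ along it, and its \textbf{sign} is the product of the $\sigma_{ij}$.

\begin{lemma}\label{lem:long}
Let $4\le g<\infty$, and let $A\in\Pos(G)$ have trace at most $1$. Let $B=D(A+\eps_gI)D$, where $D$ is the positive diagonal matrix that gives $B$ unit diagonal. Then the entries of $B$ lie in $[-1,1]$, and every cycle with at least $g$ edges has length at least $\pi$.
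\end{lemma}
\begin{proof}
Write $\eps=\eps_g$. For an edge $ij$, the Cauchy--Schwarz inequality and \eqref{eq:edge} give
\[
|B_{ij}|=\frac{|A_{ij}|}{\sqrt{(A_{ii}+\eps)(A_{jj}+\eps)}}\le\frac{|A_{ij}|}{\sqrt{A_{ii}A_{jj}}+\eps}\le\frac{|A_{ij}|}{|A_{ij}|+\eps}.
\]
So $\ell_{ij}\ge f(|A_{ij}|)$, where $f(t)=\arccos\frac{t}{t+\eps}$. This function is decreasing and convex on $[0,\infty)$, because
\[
f'(t)=-\frac{\sqrt{\eps}}{(t+\eps)\sqrt{2t+\eps}}
\]
is negative and increasing. By \eqref{eq:edge}, the numbers $|A_{ij}|$ around a cycle sum to at most $\tr(A)\le1$. By Jensen's inequality, any $g$ edges of the cycle therefore have total length at least
\[
g\,f(1/g)=g\arccos\frac{1}{1+g\eps}=\pi. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:paths}
Let $B\in\Sym(G)$ have unit diagonal and entries in $[-1,1]$, and suppose that every cycle has length at least $\pi$. Then $B$ has a completion $M$ whose principal submatrices of order at most $3$ are PSD.
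\end{lemma}
\begin{proof}
Let $\dist(i,j)$ be the least length of a path from $i$ to $j$, or $\infty$ if there is none. Let $s_{ij}=s_{ji}$ be the sign of one such shortest path, or $1$ if there is none. Define
\[
d_{ij}=\min\{\dist(i,j),\,\pi/2\},\qquad M_{ij}=s_{ij}\cos d_{ij}.
\]
Then $M_{ii}=1$. If $ij$ is an edge, any other path from $i$ to $j$ forms a cycle with it, and so has length at least $\pi-\ell_{ij}\ge\pi/2$. Hence either the edge is the unique shortest path, or $\ell_{ij}=d_{ij}=\pi/2$. In both cases $M_{ij}=B_{ij}$, so $M$ completes $B$.

Since $|M_{ij}|\le1$, only the principal minors of order $3$ need checking. Fix three vertices, let $a,b,c$ be the three values of $d$ between them, and let $s$ be the product of the three signs. Truncation preserves the triangle inequality, so $|a-b|\le c\le a+b\le\pi$. The minor equals
\begin{multline}\label{eq:det}
1-\cos^2a-\cos^2b-\cos^2c+2s\cos a\cos b\cos c\\
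=\big(\cos(a-b)-s\cos c\big)\big(s\cos c-\cos(a+b)\big).
\end{multline}
The first factor is nonnegative because $\cos(a-b)\ge\cos c\ge0$. For the second there are two cases.

If $a+b+c\ge\pi$, then $\cos(a+b)\le\cos(\pi-c)=-\cos c\le s\cos c$, whatever the sign $s$.

If $a+b+c<\pi$, then $a,b,c<\pi/2$ by the triangle inequality, so no distance was truncated. The three chosen paths form a closed walk of length less than $\pi$. Their union therefore contains no cycle, and is a tree. A closed walk in a tree crosses each edge equally often in both directions, so $s=1$. Finally, $\cos(a+b)\le\cos c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
Suppose first that $G$ has no triangle. A cycle with the fewest edges is induced, so every cycle has at least $g$ edges. Given $A\in\Pos(G)$ of trace at most $1$, take $B$ from Lemma \ref{lem:long} and its completion $M$ from Lemma \ref{lem:paths}. Let $T\supseteq G$ be the chordal graph given by (F2). The entries of $M$ on the diagonal and on the edges of $T$ form an element of $\Pos(T)$, which equals $\Sigma(T)$ by Corollary \ref{cor:chordal}. Thus $B\in\Sigma(G)$, and undoing the scaling gives $A+\eps_gI\in\Sigma(G)$.

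The general case follows by induction on the number of vertices. Let $\Delta$ be the vertex set of a triangle in $G$. If $V(G)=\Delta$, then $\eps(G)=0$. Otherwise let $U$ be the vertex set of a component of $G-\Delta$. Some $v\in\Delta$ has no neighbor in $U$, or else contracting $U$ would give a $K_4$ minor. So $G$ is the clique sum, along $\Delta\setminus\{v\}$, of the subgraphs induced by $V(G)\setminus U$ and $U\cup(\Delta\setminus\{v\})$. Both are smaller series-parallel graphs of chordal girth at least $g$, and Lemma \ref{lem:sum} finishes the proof.
\end{proof}

\subsection{The Class $\mathcal G$}

\begin{theorem}[Blekherman and Shu \cite{BS}]\label{thm:main}
If $G\in\mathcal G$ has chordal girth $g$, then $\eps(G)=\eps_g$.
\end{theorem}
\begin{proof}
The inequality $\eps(G)\le\eps_{g(G)}$ holds for chordal and series-parallel graphs by Corollary \ref{cor:chordal} and Theorem \ref{thm:sp}. The constituents of a cone or clique sum are induced subgraphs of it, so their chordal girths are at least as large. Since $\eps_g$ decreases with $g$, Lemmas \ref{lem:cone} and \ref{lem:sum} show that both constructions preserve the inequality. It therefore holds throughout $\mathcal G$.

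For the reverse inequality we may assume $g<\infty$. Let $1,\dots,g$ be the vertices of an induced cycle, in order. Put
\[
A_{ii}=\tfrac1g\quad(1\le i\le g),\qquad A_{i,i+1}=\tfrac1g\quad(1\le i<g),\qquad A_{g1}=-\tfrac1g,
\]
symmetrically, and set all other specified entries to zero. A clique meets the cycle in at most an edge, so $A\in\Pos(G)$. Also $\tr(A)=1$. Hence $A+\eps(G)I$ can be completed to a Gram matrix. Normalize the vectors on the cycle to unit vectors $u_1,\dots,u_g$. Consecutive terms of the sequence $u_1,\dots,u_g,-u_1$ have inner product $1/(1+g\eps(G))$. The first and last terms are antipodal, so the triangle inequality on the sphere gives
\[
\pi\le g\arccos\frac{1}{1+g\eps(G)}.
\]
This says that $\eps(G)\ge\eps_g$.
\end{proof}

\section{Application to Hermitian Matrices}
The definitions of Section \ref{sec:setup} make sense for complex Hermitian matrices, and the same proof gives the same constant.

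\begin{corollary}\label{cor:herm}
Theorem \ref{thm:main} also holds for Hermitian partial matrices.
\end{corollary}
\begin{proof}
Replace transposes by conjugate transposes, and signs by complex numbers of modulus one with $\sigma_{ji}=\overline{\sigma_{ij}}$ and $s_{ji}=\overline{s_{ij}}$. In the upper bound, only the minor in Lemma \ref{lem:paths} changes. On vertices $i,j,k$ it is the left side of \eqref{eq:det} with $s=\operatorname{Re}(s_{ij}s_{jk}s_{ki})\in[-1,1]$. If $a+b+c\ge\pi$, we showed that this affine function of $s$ is nonnegative at both $1$ and $-1$. Otherwise the tree argument again gives $s=1$. The lower bound persists, since the real part of a Hermitian PSD completion of a real partial matrix is a real PSD completion.
\end{proof}

The route through cycle completability is not available in this setting, as the following example shows.

\begin{example}
Take the series-parallel graph $K_{2,3}$ with parts $\{x,y\}$ and $\{0,1,2\}$. Let $r=0.52$ and let $\omega$ be a primitive cube root of unity. Give $B$ unit diagonal and entries $B_{xk}=\sqrt r$ and $B_{ky}=\sqrt r\,\omega^k$. A value $z$ in position $(x,y)$ makes the block on $\{x,k,y\}$ PSD exactly when $|z-r\omega^k|\le1-r$. These three discs meet in pairs, since $r\sqrt3<2(1-r)$. By the Hermitian form of Corollary \ref{cor:chordal}, every cycle is completable. But the three discs have no common point, since $r>1-r$. So $B$ has no PSD completion.
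\end{example}

\end{document}
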